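\documentclass[12pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\set}[2]{\{\,#1 \mid #2\,\}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Ser}{asSeries}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Bounded Languages Described by GF(2)-grammars:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A GF(2)-grammar describes the strings that have an odd number of parse trees.
Makarov proved that, if such a grammar describes a subset of
$a_1^* a_2^* \cdots a_k^*$, then the power series of this subset is a finite sum
of products of algebraic series in one variable, divided by a product of
polynomials in two variables. We give a short, self-contained proof for all $k$.
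It applies one lemma twice: a map that obeys the Leibniz rule, respects the rules
of the grammar and vanishes on the terminals must vanish everywhere. The proof
uses no Chomsky normal form, automata or determinants, and it depends neither on
Christol's theorem nor on any earlier result about GF(2)-grammars.
\end{abstract}

\sloppy

\section{Introduction}\label{intro}

A GF(2)-grammar, as defined by Bakinova et al.~\cite{gf2}, is a context-free
grammar whose parse trees are counted modulo two. An unambiguous grammar keeps its
language when read in this way, so every limitation of GF(2)-grammars is a tool
for proving inherent ambiguity.

This paper concerns the main theorem of Makarov~\cite[Theorem 6]{makarov}, stated
below as Theorem~\ref{main}. It restricts the power series of those subsets of
$a_1^* \cdots a_k^*$ that have a GF(2)-grammar. With its help, Makarov showed that
$\set{a^n b^m c^\ell}{n \neq m \text{ or } m \neq \ell}$ is inherently ambiguous,
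which answered a question of Autebert et al.~\cite{autebert}.

The original proof has several stages. The grammar is converted to Chomsky normal
form and then intersected with a finite automaton, and both constructions have to
preserve the parity of the number of parse trees. The series of the resulting
one-letter nonterminals are algebraic by the classification of unary
GF(2)-languages~\cite{unary} and Christol's theorem~\cite{christol}. The other
series are found by setting up linear systems, showing that their determinants
are non-zero and inverting their matrices. This is done in full for two letters,
outlined for three and sketched for $k$.

Makarov and Movsin~\cite{finer} later followed the same route to a finer
description of the denominators. Koechlin~\cite{koechlin} simplified the
applications to inherent ambiguity by starting from the theorem of Ginsburg and
Ullian~\cite{gu} on semilinear sets. His argument is about unambiguous grammars and
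does not give Theorem~\ref{main}, since GF(2)-grammars also describe
non-semilinear languages, such as $\set{a^{2^n}}{n \geqslant 0}$~\cite{gf2}.

The proof given here shows that certain maps are zero, and never solves for the
series. Its core is Lemma~\ref{vanishing}: a map that obeys the Leibniz rule,
respects the rules of the grammar and vanishes on the terminals is zero. To see
this, it is enough to look at one monomial of least degree. Applied to a
derivation of a field, the lemma shows that the one-letter series are algebraic.
Applied to a projection whose kernel is the ring in the theorem, it shows that all
the other series lie in that ring. Thus one argument replaces both the theory of
unary languages and the matrix computations. It works for rules of any shape,
including empty rules and chain rules.

Several ingredients are borrowed. The induction over intervals of the alphabet and
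the fields $R_{ij}$ come from~\cite{makarov}, where the idea of using these fields
is credited to an anonymous referee. The equations in our induction step are, in
effect, Makarov's linear system taken modulo the ring in the theorem, which makes
the system homogeneous. Comparing least degrees is the classical way to show that
grammar equations have a unique solution (cf.~\cite{cs}).
Makarov~\cite[Remark 1]{makarov} mentions a fixed-point argument for uniqueness,
but still needs the inverse matrix to see where the solution lies. Finally, testing
algebraicity by derivations is textbook field theory~\cite[Ch.~VIII, \S5]{lang},
and the expansion~\eqref{expansion} is the one from Fox's free differential
calculus~\cite{fox}.

\section{Basics}\label{basics}

This section fixes the notation and recalls some standard algebra. Nothing in it
is new.

\begin{defn}[\cite{gf2}]
A \emph{GF(2)-grammar} is a context-free grammar $G = (\Sigma, N, P, S)$ in which
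every string has finitely many parse trees. It \emph{describes} the set of strings
for which this number is odd.
\end{defn}

We discard the nonterminals that occur in no parse tree from $S$, together with
the rules that contain them. (If $S$ itself is discarded, then the language is
empty and there will be nothing to prove.) Now every parse tree from a nonterminal
$A$ can be plugged into one fixed place of one fixed parse tree from $S$. Hence
every string has finitely many parse trees from $A$. Moreover,
\begin{equation}\label{acyclic}
  \text{no nonterminal $A$ satisfies } A \Rightarrow^+ A,
\end{equation}
because repeating such a cycle would give infinitely many parse trees of one
string.

Let $V = \Sigma \cup N$. For $\alpha = X_1 \cdots X_\ell \in V^*$ and
$w \in \Sigma^*$, let $\#(\alpha, w)$ be the number of sequences of parse trees
with roots $X_1, \ldots, X_\ell$ whose yields concatenate to $w$. Here a terminal
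is the root of a single one-node tree. By definition,
\begin{equation}\label{counts}
  \#(A, w) = \sum_{A \to \alpha} \#(\alpha, w), \qquad
  \#(\alpha\beta, w) = \sum_{w = uv} \#(\alpha, u) \, \#(\beta, v).
\end{equation}

Fix distinct letters $a_1, \ldots, a_k \in \Sigma$. We also treat them as commuting
variables, so that each string from $a_1^* \cdots a_k^*$ is a monomial, and a
language $K \subseteq a_1^* \cdots a_k^*$ has the series
$\Ser(K) = \sum_{w \in K} w \in \F[[a_1, \ldots, a_k]]$. Let $Q$ be the field of
fractions of $\F[[a_1, \ldots, a_k]]$, and let $\A_i$ be the ring of the series in
$\F[[a_i]]$ that are algebraic over $\F(a_i)$.

\begin{defn}[\cite{makarov}]\label{ring}
The set $R = R_{a_1, \ldots, a_k} \subseteq Q$ consists of the fractions
\[
  \frac{\sum_{s=1}^{n} A_{s,1} A_{s,2} \cdots A_{s,k}}
       {\prod_{1 \leqslant i < j \leqslant k} p_{ij}},
  \qquad n \geqslant 0, \quad A_{s,i} \in \A_i, \quad
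  p_{ij} \in \F[a_i, a_j] \setminus \{0\}.
\]
\end{defn}

The numerators form a ring that contains all polynomials, and the denominators are
closed under multiplication. So $R$ is a ring, and allowing rational functions
$p_{ij}$ would not change it. For $i < j$, let $R_{ij}$ be the subring of $R$
generated by $\F(a_i, a_j)$, $\A_i$ and $\A_j$. This subring is a \emph{field}: its
elements are algebraic over $\F(a_i, a_j)$, and the inverse of a non-zero algebraic
element is a polynomial in that element.

A \emph{derivation} of a field $E$ is an additive map $D \colon E \to E$ with
$D(uv) = u D(v) + D(u) v$; we use the word only in this sense. The kernel of a
derivation is a subfield. The next lemma is a special case of
\cite[Ch.~VIII, Proposition 5.2]{lang}, and we include its proof for completeness.

\begin{lm}\label{derivation}
Let $E$ be a finitely generated extension of the field of rational functions
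$\F(x)$. If $E$ is not algebraic over $\F(x)$, then $E$ has a non-zero derivation
$D$ with $D(x) = 0$.
\end{lm}
\begin{proof}
The field $E$ is a finite extension of a field of rational functions
$T = \F(x_1, \ldots, x_r)$ with $r \geqslant 2$. Squaring maps $E$ and $T$
isomorphically onto their subfields of squares $E^2$ and $T^2$, so
$[E^2 : T^2] = [E : T]$. Computing $[E : T^2]$ in two ways, we get
$[E : E^2] = [T : T^2] = 2^r \geqslant 4$. Since $[E^2(x) : E^2] \leqslant 2$,
there is a maximal proper subfield $E'$ of $E$ that contains $E^2(x)$. Take
$y \in E \setminus E'$. Then $y^2 \in E'$ and $E = E'(y)$, so every element of $E$
is uniquely $u + vy$ with $u, v \in E'$. In characteristic two, $D(u + vy) = v$ is
a derivation. It has $D(x) = 0$ and $D(y) = 1$.
\end{proof}

\section{Subsets of \texorpdfstring{$a_1^* a_2^* \cdots a_k^*$}{a1* a2* ... ak*}}
\label{subsets}

Fix a GF(2)-grammar. For $\alpha \in V^*$ and
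$1 \leqslant i \leqslant j \leqslant k$, define the following series over $\F$:
\[
  f_{ij}(\alpha) = \sum_{w \in a_i^* \cdots a_j^*} \#(\alpha, w) \, w,
  \qquad f_i(\alpha) = f_{ii}(\alpha).
\]
If the grammar describes $K \subseteq a_1^* \cdots a_k^*$, then
$\Ser(K) = f_{1k}(S)$. For a terminal $a$, the series $f_{ij}(a)$ is either $a$ or
$0$. The identities~\eqref{counts} give
\begin{align}
  f_{ij}(A) &= \sum_{A \to \alpha} f_{ij}(\alpha), \label{sum} \\
  f_{ij}(\alpha\beta) &= f_i(\alpha) f_{ij}(\beta)
    + \sum_{m = i+1}^{j} \bigl( f_{im}(\alpha) - f_{i,m-1}(\alpha) \bigr)
      f_{mj}(\beta). \label{product}
\end{align}
To check~\eqref{product}, sort the pairs $(u, v)$ with
$uv \in a_i^* \cdots a_j^*$ by the last letter of $u$. If $u \in a_i^*$, then $v$
ranges over $a_i^* \cdots a_j^*$. If $u$ ends with $a_m$ for some $m > i$, then $v$
ranges over $a_m^* \cdots a_j^*$. For $i = j$, the formula says that
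$f_i(\alpha\beta) = f_i(\alpha) f_i(\beta)$.

\begin{lm}\label{vanishing}
Let $i \leqslant j$, and let a map $d \colon V^* \to Q$ satisfy
\begin{enumerate}
\item[(a)] $d(a) = 0$ for all $a \in \Sigma$;
\item[(b)] $d(A) = \sum_{A \to \alpha} d(\alpha)$ for all $A \in N$;
\item[(c)] $d(\alpha\beta) = f_i(\alpha) \, d(\beta) + d(\alpha) f_j(\beta)$ for
  all $\alpha, \beta \in V^*$.
\end{enumerate}
Then $d = 0$.
\end{lm}
\begin{proof}
Taking $\alpha = \beta = \varepsilon$ in (c) gives $d(\varepsilon) = 0$. By (a),
(c) and induction on the length of $\alpha$,
\begin{equation}\label{expansion}
  d(\alpha) = \sum_{\alpha = \beta B \gamma, \; B \in N}
     f_i(\beta) \, d(B) \, f_j(\gamma).
\end{equation}
So it suffices to show that $d$ vanishes on $N$. Suppose it does not. After
multiplying $d$ by a common denominator, we may assume that $d(A)$ is a power
series for every $A \in N$. Among all monomials that occur in these series, choose
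a monomial $z$ of least total degree.

Let $z$ occur in $d(A)$. By (b) and~\eqref{expansion}, it occurs in
$f_i(\beta) \, d(B) \, f_j(\gamma)$ for some rule $A \to \beta B \gamma$. Since
$d(B)$ has no monomials of smaller degree, $z$ occurs in $d(B)$, and both
$f_i(\beta)$ and $f_j(\gamma)$ have non-zero constant terms. Hence
$\beta \Rightarrow^* \varepsilon$ and $\gamma \Rightarrow^* \varepsilon$, so that
$A \Rightarrow^+ B$. Now repeat this step for $B$, and so on. As $N$ is finite,
some nonterminal is visited twice, contrary to~\eqref{acyclic}.
\end{proof}

\subsection{Main Result}

\begin{thm}[Makarov~\cite{makarov}]\label{main}
For every $k \geqslant 1$, each language $K \subseteq a_1^* a_2^* \cdots a_k^*$
described by a GF(2)-grammar satisfies $\Ser(K) \in R_{a_1, \ldots, a_k}$.
\end{thm}
\begin{proof}
We show by induction on $j - i$ that $f_{ij}(\alpha) \in R$ for all
$\alpha \in V^*$. The theorem is the case of $f_{1k}(S)$.

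\emph{Let $i = j$.} Let $E \subseteq Q$ be the field generated by $a_i$ and the
series $f_i(A)$ with $A \in N$. It contains every $f_i(\alpha)$, because $f_i$ is
multiplicative. If $D$ is a derivation of $E$ with $D(a_i) = 0$, then
$d = D \circ f_i$ satisfies (a), and it satisfies (b) and (c) by~\eqref{sum}
and~\eqref{product}. By Lemma~\ref{vanishing}, $D$ vanishes on all generators of
$E$, so $D = 0$. By Lemma~\ref{derivation}, $E$ is algebraic over $\F(a_i)$.
Therefore, $f_i(\alpha) \in \A_i \subseteq R$.

\emph{Let $i < j$.} Regard $Q$ as a vector space over the field $R_{ij}$. The ring
$R$ contains $R_{ij}$, so it is a subspace. Choose an $R_{ij}$-linear projection
$\pi \colon Q \to Q$ with kernel $R$, and put $d = \pi \circ f_{ij}$. Condition (a)
holds because $f_{ij}(a) \in R$, and (b) follows from~\eqref{sum}. Every factor
in~\eqref{product} that is indexed by a shorter interval lies in $R$ by the
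induction hypothesis, so
\[
  f_{ij}(\alpha\beta) \in
     f_i(\alpha) f_{ij}(\beta) + f_{ij}(\alpha) f_j(\beta) + R.
\]
By the first case, $f_i(\alpha)$ and $f_j(\beta)$ are scalars from $R_{ij}$, so
applying $\pi$ gives (c). By Lemma~\ref{vanishing}, $d = 0$, that is,
$f_{ij}(\alpha) \in R$ for all $\alpha$.
\end{proof}

\subsection{Using Theorem~\ref{main}}

The applications to inherent ambiguity in~\cite{makarov} also have a short proof.
Its first half adapts the argument used there for the language
$\set{a^{2^n} b^{2^n}}{n \geqslant 1}$.

\begin{cor}[Makarov~\cite{makarov}]
No GF(2)-grammar describes any of the languages
\begin{align*}
  L_0 &= \set{a^n b^n c^n}{n \geqslant 0}, \\
  L_1 &= \set{a^n b^m c^\ell}{n = m \text{ or } m = \ell}, \\
  L_2 &= \set{a^n b^m c^\ell}{n \neq m \text{ or } m \neq \ell}.
\end{align*}
In particular, the context-free languages $L_1$ and $L_2$ are inherently ambiguous.
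\end{cor}
\begin{proof}
Put $h = \Ser(L_0) = (1 + abc)^{-1}$. Then
\begin{align*}
  \Ser(L_1) &= h + \frac{1}{(1 + ab)(1 + c)} + \frac{1}{(1 + a)(1 + bc)}, \\
  \Ser(L_2) &= h + \frac{1}{(1 + a)(1 + b)(1 + c)}.
\end{align*}
The three fractions lie in $R_{a,b,c}$, so it suffices to show that $h$ does not.

Suppose that $ph = \sum_{s=1}^n A_s(a) B_s(b) C_s(c)$, where
$p = p_{12}(a,b) \, p_{13}(a,c) \, p_{23}(b,c)$ is a product of non-zero
polynomials. Let $g_m \in \F[[b, c]]$ be the coefficient of $a^m$ in $ph$. The
right-hand side shows that $g_m$ takes at most $2^n$ values. The left-hand side
shows that $g_m$ is a polynomial, divisible by $b^{m - \deg p}$ when
$m \geqslant \deg p$. Thus each non-zero value is taken only finitely often, and
$g_m = 0$ for all large $m$. So $g = ph$ is a polynomial.

Now substitute $c = (ab)^{-1}$ into the polynomial identity $p = (1 + abc) g$. The
right-hand side becomes zero. But each $p_{ij}$ involves at most two variables, so
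its monomials remain distinct and it remains non-zero. This is a contradiction.
\end{proof}

\section{Conclusion}

Two hypotheses played a small part in the proof of Theorem~\ref{main}. Firstly,
the inclusion $K \subseteq a_1^* \cdots a_k^*$ served only to identify $\Ser(K)$
with $f_{1k}(S)$. For an arbitrary GF(2)-grammar, the same proof describes the
intersection of its language with $a_1^* \cdots a_k^*$.

Secondly, characteristic two was needed only in Lemma~\ref{derivation}. Over any
base field, a finitely generated extension with no non-zero derivation that
vanishes on the base field is algebraic~\cite[Ch.~VIII, Proposition 5.2]{lang}.
Hence the theorem also holds for grammars with weights from an arbitrary field and
finitely many parse trees per string. It is enough to count the trees with their
weights and to insert the weight of each rule into the sums over $A \to \alpha$.

\paragraph{Related work}
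Makarov~\cite[Section 5]{makarov} reduces subsets of $w_1^* \cdots w_k^*$, for
arbitrary strings $w_i$, to the case considered here. That reduction does not
depend on how Theorem~\ref{main} is proved, so it applies unchanged.

\paragraph{Future research}
Our argument shows that the polynomials $p_{ij}$ exist, but does not exhibit them.
It would be useful to know how large their degrees must be in terms of the size of
the grammar. The explicit linear systems of~\cite{makarov, finer} may be the better
starting point for this question.

\begin{thebibliography}{99}

\bibitem{autebert}
J.-M. Autebert, J. Beauquier, L. Boasson, M. Nivat,
``Quelques probl\`emes ouverts en th\'eorie des langages alg\'ebriques'',
\emph{RAIRO Informatique Th\'eorique}, 13 (1979), 363--379.

\bibitem{gf2}
E. Bakinova, A. Basharin, I. Batmanov, K. Lyubort, A. Okhotin, E. Sazhneva,
``Formal languages over GF(2)'',
\emph{LATA 2018}, LNCS 10792, 68--79.

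\bibitem{cs}
N. Chomsky, M.-P. Sch\"utzenberger,
``The algebraic theory of context-free languages'',
in \emph{Computer Programming and Formal Systems}, North-Holland, 1963, 118--161.

\bibitem{christol}
G. Christol,
``Ensembles presque p\'eriodiques $k$-reconnaissables'',
\emph{Theoretical Computer Science}, 9 (1979), 141--145.

\bibitem{fox}
R. H. Fox,
``Free differential calculus. I. Derivation in the free group ring'',
\emph{Annals of Mathematics}, 57 (1953), 547--560.

\bibitem{gu}
S. Ginsburg, J. Ullian,
``Ambiguity in context free languages'',
\emph{Journal of the ACM}, 13 (1966), 62--89.

\bibitem{koechlin}
F. Koechlin,
``New analytic techniques for proving the inherent ambiguity of context-free
languages'',
\emph{FSTTCS 2022}, LIPIcs 250, 41:1--41:22.

\bibitem{lang}
S. Lang,
\emph{Algebra}, revised third edition, Graduate Texts in Mathematics 211,
Springer, 2002.

\bibitem{makarov}
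V. Makarov,
``Bounded languages described by GF(2)-grammars'',
\emph{DLT 2021}, LNCS 12811, 279--290.
Extended version, whose numbering we follow: arXiv:1912.13401.

\bibitem{finer}
V. Makarov, M. Movsin,
``Finer characterization of bounded languages described by GF(2)-grammars'',
arXiv:2312.06609. Journal version: \emph{Algebra i Analiz}, 38:1 (2026), 198--234.

\bibitem{unary}
V. Makarov, A. Okhotin,
``On the expressive power of GF(2)-grammars'',
\emph{SOFSEM 2019}, LNCS 11376, 310--323.

\end{thebibliography}

\end{document}
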